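\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\ver}{\mathrm{ver}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\Oh}{\Omega_{\hor}}
\newcommand{\dv}{d_{\ver}}
\newcommand{\act}{\triangleright}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\cotensor}{\mathbin{\square}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\At}{\mathfrak{At}}
\newcommand{\at}{\mathfrak{at}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Cacic}{\'Ca\'ci\'c}
\newcommand{\Durd}{\DJ{}ur\dj{}evi\'c}

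\begin{document}

\title[Moduli of total calculi via retractions]{Moduli of total calculi on quantum principal bundles via horizontal retractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give one short proof of \Cacic's first- and second-order classifications of differential calculi on a quantum principal bundle by gauge potentials. We treat connections as algebra retractions onto the horizontal forms, and we obtain the total differential from a tensor product differential. Both classifications then follow from a single normal form. To second order, the proof covers every prolongation of the calculus on the structure quantum group that admits an admissible total calculus, including Woronowicz's. It also shows that the two equations defining canonically adapted relative gauge potentials hold automatically.
\end{abstract}

\maketitle
\tableofcontents

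\section{Introduction and summary of results}

A classical principal bundle comes with its differential forms. On a quantum principal bundle \`a la Brzezi\'nski--Majid~\cite{BrM}, the forms must be chosen, and a choice on the base and on the structure quantum group leaves room for many choices on the total space. Building on \Durd~\cite{Dj97} and \Cacic--Mesland~\cite{CaMe}, \Cacic{} parametrised the admissible choices by gauge potentials, equivariantly for the gauge group, to first and to second order~\cite[Thms.~1.1 and~1.2]{Ca}.

The proof in~\cite{Ca} treats the two orders separately. To second order, it defines the total differential by an explicit formula whose Leibniz rule must be checked. It then compares total calculi through three lemmata that compute the variation of curvature, and it passes to the quotient by a technical lemma on groupoids. Our aim is a proof that handles both orders together and needs none of these steps.

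Let $H$ be a Hopf $*$-algebra with a bicovariant calculus, and let $P$ be a principal left $H$-comodule $*$-algebra with a horizontal calculus. Let $k\in\{1,2\}$ be the order. The objects of interest, all defined below, correspond to those of~\cite{Ca} as follows.
\[
\begin{array}{l|c|c|c}
 & \text{here} & k=1 & k=2\\ \hline
\text{gauge group} & \fG_k & \fG & \fG^{\pr}\\
\text{adapted gauge potentials} & \At_k & \At & \At^{\pr}[\Omega^1_H]\\
\text{adapted relative potentials} & \at_k & \at[\Omega^1_H] & \at^{\pr}_{\mathrm{can}}[\Omega^1_H]\\
\text{groupoid of admissible calculi} & \cG_k & \cG[\Omega^1_H] & \cG[\Omega^{\leq2}_H]\\
\text{calculi with a connection} & \cA_k & \cA[\Omega^1_H] & \cA[\Omega^{\leq2}_H]
\end{array}
\]
Write $U:\cG_k\to\operatorname{Aut}(P)$ for the forgetful homomorphism. Each $X\in\cA_k$ has a gauge potential $\nabla_X$. Conversely, each $\nabla\in\At_k$ yields a differential $d_\nabla$ on one fixed graded algebra $W$, which carries a fixed connection $\Pi_\oplus$.

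\begin{theorem}[\Cacic~{\cite[Thms.~1.1 and~1.2]{Ca}}]\label{main}
Let $k\in\{1,2\}$. If $k=2$, suppose that the calculus on $H$ is Woronowicz's canonical prolongation or, more generally, satisfies \eqref{hyp} below.
\begin{enumerate}
\item The homomorphism $\Sigma:\fG_k\ltimes\At_k\to\cG_k\ltimes\cA_k$ given by
\[
\Sigma(f,\nabla)\coloneqq\bigl(f:(W,d_\nabla;\Pi_\oplus)\to(W,d_{f\act\nabla};\Pi_\oplus)\bigr)
\]
is an equivalence of groupoids with left inverse $A(f:X\to X')\coloneqq(f,\nabla_X)$. The map $\id_P$ defines a natural isomorphism $\id\Rightarrow\Sigma\circ A$ that is trivial on the image of $\Sigma$, so that $\fG_k\ltimes\At_k$ is a deformation retract of $\cG_k\ltimes\cA_k$.
\item If $\At_k$ is non-empty, then the range of $U$ is $\fG_k$.
\item The set $\at_k$ is a $\fG_k$-invariant real vector space whose translations preserve $\At_k$, and $\Sigma$ descends to a groupoid isomorphism
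\[
\fG_k\ltimes(\At_k/\at_k)\xrightarrow{\ \sim\ }\cG_k/\ker U .
\]
\end{enumerate}
Hence $\At_k/\at_k$ is a $\fG_k$-equivariant moduli space of admissible calculi. It is an affine space for $k=1$ and a quadric subset of an affine space for $k=2$.
\end{theorem}

In Section~\ref{sec2}, we show that any algebra retraction of a principal calculus onto its horizontal forms identifies that calculus with $W$. In Section~\ref{sec3}, we show that the retractions of $W$ are parametrised by $\at_k$. In Section~\ref{sec4}, we construct $d_\nabla$ and deduce the theorem. The point of the last step is that changing the gauge potential by an element of $\at_k$ amounts to changing the retraction on a \emph{fixed} calculus. Thus the normal form already supplies the required isomorphism of calculi.

The argument gives slightly more than~\cite{Ca}. Condition \eqref{hyp} is necessary for the existence of an admissible second-order calculus (Remark~\ref{sharp}), so no restriction on the prolongation remains. Moreover, $\at^{\pr}_{\mathrm{can}}[\Omega^1_H]=\at^{\pr}\cap\at[\Omega^1_H]$ for every $P$, an identity obtained in~\cite[\S4.3]{Ca} for crossed products.

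Several ingredients are due to \Durd. He introduced the algebra $W$, the extension of the coaction to forms, and the splitting of a calculus by a regular multiplicative connection~\cite[\S\S3--4]{Dj97}; see~\cite[\S5.5]{BeM} and~\cite{DLW} for recent accounts. In~\cite[\S3]{Dj94}, he defined $d_\nabla$ on generators for compact matrix quantum groups, and he showed by direct computation that varying $\nabla$ gives isomorphic calculi when the calculus on the group is adapted to every potential. His derivation there of a quadratic identity from a commutation relation is the idea behind part of Lemma~\ref{relative}. Related reconstructions appear in~\cite{BrM98} to first order and in~\cite{Ca23} for $\mathrm{U}(1)$. Our contribution is the route through retractions and the standard cotensor product, which removes the computations. We use no result of these papers.

\subsection*{Notation and conventions}
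Algebras are unital and over $\mathbf{C}$. All graded algebras, including tensor products, are truncated at degree $k$; \emph{when $k=1$, all conditions and arguments in degree $2$ are void}. We write products by juxtaposition, coproducts as $h_{(1)}\otimes h_{(2)}$, and left coactions as $\delta(x)=x_{[-1]}\otimes x_{[0]}$. \emph{Covariant} means left $H$-colinear.

In a graded $*$-algebra, $(xy)^*=(-1)^{|x||y|}y^*x^*$. A \emph{$*$-derivation} is a graded derivation $D$ of degree $1$ with $D(x^*)=-(Dx)^*$. A \emph{morphism} is a covariant $*$-preserving homomorphism of graded algebras or of $P$-bimodules, according to context. A \emph{calculus} is a graded $*$-algebra $\Omega$ with a $*$-derivation $d$, such that $d^2=0$ and $\Omega$ is generated by $\Omega^0$ and $d\Omega^0$. It is \emph{covariant} if $\Omega$ is a graded left $H$-comodule $*$-algebra and $d$ is covariant.

We shall check properties on generators. A graded homomorphism out of a calculus is determined by its values on the elements $p$ and $dp$ for $p\in\Omega^0$, and it is covariant and $*$-preserving once it is so on these. Since $d(p\,dq)=dp\,dq$, a graded homomorphism between calculi intertwines the differentials once it does so on $\Omega^0$.

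\section{Deconstruction of quantum principal bundles}\label{sec2}

In this section, we recall the setting of~\cite{Ca} and establish the normal form.

\subsection{Vertical and horizontal forms}
Fix a bicovariant calculus $(\Omega_H,d_H)$ on $H$, and let $\Lambda$ be its graded left $H$-comodule $*$-algebra of right-coinvariant forms. We use the following standard facts~\cite{Wo}, \cite[Ch.~2]{BeM}. Multiplication $\Lambda\otimes H\to\Omega_H$ is bijective. The algebra $\Lambda$ is generated by $\Lambda^1$ and is an $H$-module algebra for $h\act\lambda\coloneqq h_{(1)}\lambda S(h_{(2)})$. The Maurer--Cartan form $\varpi:H\to\Lambda^1$, $h\mapsto d_H(h_{(1)})S(h_{(2)})$, is surjective.

When $k=2$, write $\Lambda^2=(\Lambda^1\otimes\Lambda^1)/R$, and let
\[
\sigma(\mu\otimes\nu)\coloneqq(\mu_{[-1]}\act\nu)\otimes\mu_{[0]}
\]
be the braiding on $\Lambda^1\otimes\Lambda^1$. Woronowicz's canonical prolongation~\cite{Wo} has $R=\ker(\id-\sigma)$. We assume only that
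\begin{equation}\label{hyp}
R\subseteq\ker(\id-\sigma).
\end{equation}

Let $M$ be a graded left $H$-comodule $*$-algebra. Give $\Omega_H\otimes M$ the usual graded tensor product $*$-algebra structure and the left coaction of its first factor. The \emph{cotensor product} $\Omega_H\cotensor M$ is the equaliser of the two $*$-homomorphisms $\Omega_H\otimes M\to\Omega_H\otimes H\otimes M$ given by the right coaction on $\Omega_H$ and the left coaction on $M$. It is therefore a graded comodule $*$-subalgebra. Since $\Omega_H\cong\Lambda\otimes H$ and $H\cotensor M=\delta(M)$, the map
\[
\Lambda\otimes M\to\Omega_H\cotensor M,\qquad\lambda\otimes x\mapsto\lambda x_{[-1]}\otimes x_{[0]},
\]
is bijective. We identify the two sides and denote the resulting algebra by $\Lambda\hot M$. It contains $\Lambda$ and $M$ as comodule $*$-subalgebras, and $h\lambda=(h_{(1)}\act\lambda)h_{(2)}$ gives
\begin{equation}\label{comm}
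x\lambda=(-1)^{|x||\lambda|}(x_{[-1]}\act\lambda)\,x_{[0]}\qquad(x\in M,\ \lambda\in\Lambda).
\end{equation}
So this is the algebra $\Lambda_H\hot^{\leq2}M$ of~\cite{Ca}. A morphism $\phi$ of such algebras $M$ induces a morphism $\id\otimes\phi$. Moreover, $d_H\otimes\id$ restricts to a covariant $*$-derivation $\partial$ of $\Lambda\hot M$, with $\partial x=\varpi(x_{[-1]})x_{[0]}$ for $x\in M$.

\begin{lemma}\label{univ}
Let $\phi:M\to T$ be a homomorphism of graded algebras, and let $n:\Lambda^1\to T^1$ be linear. Suppose that $\mu\otimes\nu\mapsto n(\mu)n(\nu)$ vanishes on $R$ and that
\[
\phi(x)n(\mu)=(-1)^{|x|}n(x_{[-1]}\act\mu)\phi(x_{[0]})\qquad(x\in M,\ \mu\in\Lambda^1).
\]
Then $\phi$ and $n$ extend to a graded homomorphism $\Lambda\hot M\to T$.
\end{lemma}

\begin{proof}
The first condition extends $n$ to a homomorphism on $\Lambda$. The second then propagates to all of $\Lambda$, because $\Lambda$ is an $H$-module algebra generated by $\Lambda^1$. By \eqref{comm}, the map $\lambda x\mapsto n(\lambda)\phi(x)$ is multiplicative.
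\end{proof}

Now fix a principal left $H$-comodule $*$-algebra $P\neq0$ with coinvariants $B$. The \emph{vertical calculus} is given by $V\coloneqq\Lambda^1P\subseteq\Lambda\hot P$ and $\dv\coloneqq\partial|_P$. We need principality only through surjectivity of the canonical map $p\otimes q\mapsto p_{[-1]}\otimes p_{[0]}q$. Together with surjectivity of $\varpi$ and the Leibniz rule, it gives the local freeness condition
\begin{equation}\label{free}
V=\dv(P)\,P=P\,\dv(P).
\end{equation}

Fix also a \emph{horizontal calculus}. This consists of a calculus $(\Omega_B,d_B)$ on $B$ and a graded left $H$-comodule $*$-algebra $\Oh$ that contains $\Omega_B$ as a $*$-subalgebra of coinvariant elements and satisfies
\[
\Oh^0=P,\qquad E\coloneqq\Oh^1=P\,\Omega^1_B,\qquad\Oh^2=EE .
\]
Set $W\coloneqq\Lambda\hot\Oh$, so that
\begin{equation}\label{W}
W^1=V\oplus E,\qquad W^2=\Lambda^2P\oplus\Lambda^1E\oplus\Oh^2,
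\end{equation}
where $VV=\Lambda^2P$ and $EV\subseteq VE=\Lambda^1E$.

\subsection{Connections and retractions}
The following spells out the definitions of~\cite[\S\S2--3]{Ca} relative to the fixed horizontal calculus.

\begin{definition}
Let $(\Omega,d)$ be a covariant calculus on $P$. Suppose that the subalgebra generated by $P$ and $dB$ is identified with $\Oh$ by the (necessarily unique) isomorphism that fixes $P$ and sends $db$ to $d_Bb$. We call $(\Omega,d)$ \emph{principal} if:
\begin{itemize}
\item[(P1)] the map $\ver:\Omega^1\to V$, $p\,dq\mapsto p\,\dv q$, is well-defined with kernel $E$;
\item[(P2)] the map $\ver^{2,2}:\Omega^2\to\Lambda^2P$, $\alpha\beta\mapsto\ver(\alpha)\ver(\beta)$, is well-defined with kernel $\Omega^1E$;
\item[(P3)] the map $\ver^{2,1}:\Omega^2\to\Lambda^1\otimes\Omega^1$, $\alpha\beta\mapsto\ver(\alpha)\beta+\alpha\,\ver(\beta)$, with products taken in $\Lambda\hot\Omega$, is well-defined, and its restriction to $\Omega^1E$ has kernel $\Oh^2$ and range $\Lambda^1\otimes E$.
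\end{itemize}
\end{definition}

Surjectivity of $\ver$ and $\ver^{2,2}$, which is also required in~\cite{Ca}, follows from \eqref{free}.

\begin{definition}
A \emph{connection} on a principal calculus $(\Omega,d)$ is an idempotent $P$-bimodule morphism $\Pi:\Omega^1\to\Omega^1$ with kernel $E$, such that
\[
\Pi'(\alpha\beta)\coloneqq\Pi(\alpha)\beta+\alpha\Pi(\beta),\qquad\Pi''(\alpha\beta)\coloneqq\Pi(\alpha)\Pi(\beta)
\]
are well-defined on $\Omega^2$, with $\ker\Pi''=\Omega^1E$ and $\ker(\Pi'-\Pi'')=\Oh^2$. A principal calculus is \emph{admissible} if it has a connection.
\end{definition}

These are the bimodule connections of~\cite{Ca} when $k=1$ and the prolongable ones when $k=2$. The conditions involve only the comodule $*$-algebra $\Omega$ and its subalgebra $\Oh$. In $W$, they are satisfied by the projection $\Pi_\oplus$ onto $V$ along $E$. Indeed, on the three summands of $W^2$ in \eqref{W}, the map $\Pi_\oplus'$ acts by $2,1,0$ and the map $\Pi_\oplus''$ acts by $1,0,0$.

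\begin{definition}
A \emph{retraction} of a graded comodule $*$-algebra $\Omega\supseteq\Oh$ is a morphism $r:\Omega\to\Oh$ that is the identity on $\Oh$.
\end{definition}

A connection $\Pi$ yields the retraction given by $\id-\Pi$ on $\Omega^1$ and $\id-\Pi'+\Pi''$ on $\Omega^2$, since the latter map sends $\alpha\beta$ to $(\alpha-\Pi\alpha)(\beta-\Pi\beta)$. For $\Pi_\oplus$, this is the projection $r_\oplus:W\to\Oh$.

\begin{proposition}[cf.\ \Durd~{\cite[Thm.~4.12]{Dj97}}]\label{normal}
Let $r$ be a retraction of a principal calculus $(\Omega,d)$. There is an isomorphism $\psi:\Omega\to W$ of graded comodule $*$-algebras that is the identity on $\Oh$ and equals $\ver+r$ on $\Omega^1$. In particular, if $r$ comes from a connection $\Pi$, then $\psi\Pi=\Pi_\oplus\psi$.
\end{proposition}

\begin{proof}
Define $\hat\delta:\Omega\to\Lambda\hot\Omega$ in degrees $0$, $1$, $2$ by
\[
\id,\qquad\ver+\id,\qquad\ver^{2,2}+\ver^{2,1}+\id .
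\]
The map $\ver$ is a bimodule map because $d$ and $\dv$ are derivations, so the formulas in (P2) and (P3) say that $\hat\delta$ is multiplicative. Since $\hat\delta(dp)=\dv p+dp$, it is a morphism. Hence $\psi\coloneqq(\id\otimes r)\hat\delta$ is a morphism. It equals $\ver+r$ on $\Omega^1$, so it fixes $P$ and $E$, and therefore $\Oh$.

The range of $\psi$ contains $\Oh$ and each $\dv p=\psi(dp)-r(dp)$, so it is all of $W$ by \eqref{free}. Suppose that $\psi(x)=0$. If $|x|=1$, then $\ver(x)=0$, so $x\in E$. If $|x|=2$, then $\ver^{2,2}(x)=0$ and $(\id\otimes r)\ver^{2,1}(x)=0$. The first equation gives $x\in\Omega^1E$, so $\ver^{2,1}(x)$ lies in $\Lambda^1\otimes E$ and is fixed by $\id\otimes r$. The second then gives $\ver^{2,1}(x)=0$, so $x\in\Oh^2$. In each case $x\in\Oh$, and hence $x=\psi(x)=0$.
\end{proof}

\section{Gauge transformations and gauge potentials}\label{sec3}

We now turn to the horizontal data. Since $\Oh$ is generated by $P$ and $\Omega_B$, each map in the next definition is determined by its restriction to $P$, with which we identify it. When $k=2$, these restrictions are the maps called \emph{prolongable} in~\cite{Ca}.

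\begin{definition}
\leavevmode
\begin{enumerate}
\item The \emph{gauge group} $\fG_k$ consists of the automorphisms of the graded comodule $*$-algebra $\Oh$ that fix $\Omega_B$ pointwise.
\item A \emph{gauge potential} is a covariant $*$-derivation $\nabla$ of $\Oh$ that extends $d_B$. It belongs to $\At_k$ if $\nabla^2|_P=\iu F\dv$ for some $P$-bimodule morphism $F:V\to\Oh^2$. For $k=1$, this is no condition.
\item A \emph{relative gauge potential} is a covariant $*$-derivation $\bA$ of $\Oh$ that vanishes on $\Omega_B$. It belongs to $\at_k$ if $\bA|_P=N\dv$ for some $P$-bimodule morphism $N:V\to E$.
\end{enumerate}
\end{definition}

Thus $\at_k$ is a real vector space. The gauge group acts by $f\act\nabla\coloneqq f\nabla f^{-1}$, and likewise on relative gauge potentials. The automorphism $\hat f\coloneqq\id\otimes f$ of $W$ commutes with $\partial$. So this action preserves $\At_k$ and $\at_k$, replacing $F$ by $fF\hat f^{-1}$ and $N$ by $fN\hat f^{-1}$.

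\begin{proposition}[cf.\ \Durd~{\cite[\S4]{Dj97}}]\label{potential}
Let $r$ be a retraction of a principal calculus $(\Omega,d)$. Then its \emph{potential} $\nabla\coloneqq rd|_{\Oh}$ belongs to $\At_k$, and $\psi(dp)=\dv p+\nabla p$ for $p\in P$.
\end{proposition}

\begin{proof}
Since $r$ is a retraction and $d$ extends $d_B$, the map $\nabla$ is a gauge potential. The formula for $\psi(dp)$ is that of Proposition~\ref{normal}. Let $\theta\coloneqq\psi^{-1}|_V$, so that $r\theta=0$. For $p,q\in P$ and $v\in V$,
\[
rd\theta(pvq)=r\bigl(dp\,\theta(v)\,q+p\,d\theta(v)\,q-p\,\theta(v)\,dq\bigr)=p\,rd\theta(v)\,q .
\]
Hence $F\coloneqq\iu\,rd\theta$ is a $P$-bimodule morphism. Applying $rd$ to $dp=\theta(\dv p)+\nabla p$ gives $0=-\iu F\dv p+\nabla^2p$.
\end{proof}

In~\cite{Ca}, an element $N\dv$ of $\at_2$ is called \emph{canonically adapted} if
\begin{align}
N(\mu)\beta+\beta N(\mu)&=0&&(\mu\in\Lambda^1,\ \beta\in\Omega^1_B),\label{lin}\\
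N(\mu)N(\nu)+N(\mu_{[-1]}\act\nu)N(\mu_{[0]})&=0&&(\mu,\nu\in\Lambda^1).\label{quad}
\end{align}
The next lemma shows that both equations always hold, so that $\at_2=\at^{\pr}_{\mathrm{can}}[\Omega^1_H]$. It also identifies $\at_k$ with the set of retractions of $W$.

\begin{lemma}[cf.\ \Durd~{\cite[\S3]{Dj94}}]\label{relative}
For a $P$-bimodule morphism $N:V\to E$, the following are equivalent, and they imply \eqref{quad}:
\begin{enumerate}
\item $N\dv$ extends to a relative gauge potential;
\item $N$ satisfies \eqref{lin};
\item $N$ is the restriction of a retraction of $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (1) holds, with extension $\bA$. Then $\bA(\alpha)=N(\varpi(\alpha_{[-1]}))\alpha_{[0]}$ for all $\alpha\in E$, since this is true for $\alpha=q\gamma$ with $q\in P$ and $\gamma\in\Omega^1_B$. Taking $\alpha=\beta p$ with $\beta\in\Omega^1_B$ and $p\in P$, we find
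\[
N(\varpi(p_{[-1]}))\,\beta p_{[0]}=\bA(\beta p)=-\beta\bA(p)=-\beta N(\varpi(p_{[-1]}))\,p_{[0]}.
\]
So the right $P$-linear map $\mu p\mapsto(N(\mu)\beta+\beta N(\mu))p$ on $V$ kills $\dv(P)$. It vanishes by \eqref{free}, which gives (2).

Suppose that (2) holds. By \eqref{comm}, we have $pN(\nu)=N(p_{[-1]}\act\nu)p_{[0]}$ for $p\in P$ and $\nu\in\Lambda^1$. Combining this with \eqref{lin} and $E=P\Omega^1_B$ gives
\[
\alpha N(\nu)=-N(\alpha_{[-1]}\act\nu)\,\alpha_{[0]}\qquad(\alpha\in E).
\]
The case $\alpha=N(\mu)$ is \eqref{quad}, which says that $\mu\otimes\nu\mapsto N(\mu)N(\nu)$ kills the range of $\id+\sigma$. That range contains $R$, because each $t\in R$ equals $\frac12(\id+\sigma)t$ by \eqref{hyp}. By Lemma~\ref{univ}, the maps $\id_{\Oh}$ and $N|_{\Lambda^1}$ extend to a homomorphism $W\to\Oh$. It is covariant and $*$-preserving on generators and equals $N$ on $V$, which gives (3).

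Finally, if a retraction $r$ restricts to $N$, then $r\partial|_{\Oh}$ is a relative gauge potential that extends $N\dv$.
\end{proof}

\section{Reconstruction of quantum principal bundles}\label{sec4}

\subsection{Total differentials}
We first show that every element of $\At_k$ is the potential of a connection. The cotensor product makes the Leibniz rule automatic.

\begin{proposition}[cf.\ \Durd~{\cite[\S3]{Dj94}}, \Cacic~{\cite[\S3.3]{Ca}}]\label{model}
Let $\nabla\in\At_k$. There is a unique covariant calculus $(W,d_\nabla)$ with $d_\nabla p=\dv p+\nabla p$ for $p\in P$. It is principal, and $\Pi_\oplus$ is a connection on it with potential $\nabla$.
\end{proposition}

\begin{proof}
On $\Omega_H\otimes\Oh$, consider the covariant $*$-derivation
\[
D(a\otimes x)\coloneqq d_Ha\otimes x+(-1)^{|a|}a\otimes\nabla x,
\]
whose square is $\id\otimes\nabla^2$. Since $d_H$ is right colinear and $\nabla$ is left colinear, $D$ preserves $W=\Omega_H\cotensor\Oh$. There it satisfies
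\[
Dp=\dv p+\nabla p,\qquad D^2p=\nabla^2p=\iu F\dv p\qquad(p\in P).
\]
Extend $F$ by zero on $P$, $E$ and $W^2$. As $F$ is a bimodule morphism and $W$ is truncated, $\iu F$ is a covariant $*$-derivation of $W$. Hence so is $d_\nabla\coloneqq D-\iu F$. We have $d_\nabla^2p=D^2p-\iu F\dv p=0$, so $d_\nabla^2=0$. Since $d_\nabla b=d_Bb$ for $b\in B$, the space $P\,d_\nabla(P)$ contains $E$, and therefore also $V$ by \eqref{free}. So $(W,d_\nabla)$ is a covariant calculus, and uniqueness follows from $d_\nabla(p\,d_\nabla q)=d_\nabla p\,d_\nabla q$.

For this calculus, $\ver=\Pi_\oplus$ and $\ver^{2,2}=\Pi_\oplus''$, which gives (P1) and (P2). For (P3), apply Lemma~\ref{univ} to the inclusion $\Oh\subseteq W\subseteq\Lambda\hot W$ and the map $n(\mu)\coloneqq\mu\otimes1+1\otimes\mu$. Each summand of $n$ satisfies the commutation relation, and \eqref{comm} gives
\[
n(\mu)n(\nu)=\mu\nu\otimes1+(\id-\sigma)(\mu\otimes\nu)+1\otimes\mu\nu,
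\]
which vanishes on $R$ by \eqref{hyp}. We obtain a homomorphism $W\to\Lambda\hot W$ that equals $\ver+\id$ on $W^1$. Its component $W^2\to\Lambda^1\otimes W^1$ is the required map $\ver^{2,1}$. On $W^1E=\Lambda^1E\oplus\Oh^2$, this map sends $\mu\alpha\in\Lambda^1E$ to $\mu\otimes\alpha$ and kills $\Oh^2$, so (P3) holds. Finally, $r_\oplus d_\nabla p=\nabla p$.
\end{proof}

Propositions~\ref{normal}, \ref{potential} and~\ref{model} combine into the following normal form.
\begin{equation}\label{nf}
\parbox{0.82\linewidth}{\emph{If a principal calculus $(\Omega,d)$ has a retraction with potential $\nabla$, then $\nabla\in\At_k$, and $\psi:(\Omega,d)\to(W,d_\nabla)$ is an isomorphism of calculi extending $\id_P$.}}
\end{equation}

\subsection{Gauge groupoids and moduli spaces}
We recall the groupoids of~\cite{Ca}.

\begin{definition}
The objects of $\cG_k$ are the admissible calculi. An arrow $f:(\Omega_1,d_1)\to(\Omega_2,d_2)$ is a covariant $*$-automorphism $f$ of $P$ that fixes $B$ pointwise and extends to a (necessarily unique) isomorphism of calculi $f_*$. The homomorphism $U$ sends this arrow to $f$. The set $\cA_k$ consists of the triples $X=(\Omega,d;\Pi)$ with $\Pi$ a connection, and $\nabla_X$ is the potential of the retraction given by $\Pi$. The groupoid $\cG_k$ acts on $\cA_k$ by $\Pi\mapsto f_*\Pi f_*^{-1}$.
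\end{definition}

In both $\cG_k$ and $\cG_k\ltimes\cA_k$, an arrow is determined by its source, its target and its underlying automorphism of $P$. In particular, the subgroupoid $\ker U$ of arrows over $\id_P$ contains every object and has trivial isotropy groups. The quotient groupoid $\cG_k/\ker U$ is therefore defined: it identifies an arrow $f$ with $afb$ for $a,b\in\ker U$. Its objects are the isomorphism classes of admissible calculi over $\id_P$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let us first prove parts (1) and (2). If $f:(\Omega_1,d_1)\to(\Omega_2,d_2)$ is an arrow, then $f_*$ fixes $B$ and $d_B(B)$, so it restricts on $\Oh$ to an element of $\fG_k$. Conjugating a retraction by $f_*$ replaces its potential $\nabla$ by $f\act\nabla$. Hence $U$ takes values in $\fG_k$, and $A$ is a well-defined homomorphism.

Conversely, let $f\in\fG_k$ and $\nabla\in\At_k$. The automorphism $\hat f$ of $W$ commutes with $\Pi_\oplus$ and satisfies $\hat f(d_\nabla p)=d_{f\act\nabla}f(p)$. Hence $\Sigma$ is a well-defined homomorphism, and part (2) follows. By Proposition~\ref{model}, $A\circ\Sigma=\id$. By \eqref{nf} and $\psi\Pi=\Pi_\oplus\psi$, the map $\id_P$ is an arrow $X\to\Sigma A(X)$ for every $X\in\cA_k$. These arrows are identities on the image of $\Sigma$, and they are natural because $\Sigma\circ A$ preserves underlying automorphisms. This proves part (1).

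Next, fix $\nabla\in\At_k$. A retraction of $(W,d_\nabla)$ that restricts to $N$ on $V$ has potential $\nabla+N\dv$. By Lemma~\ref{relative}, the potentials of the retractions of $(W,d_\nabla)$ therefore form exactly the coset $\nabla+\at_k$. By \eqref{nf}, each $\nabla'$ in this coset lies in $\At_k$, and $(W,d_\nabla)\cong(W,d_{\nabla'})$ over $\id_P$. Conversely, let $\nabla'\in\At_k$, and let $\phi:(W,d_\nabla)\to(W,d_{\nabla'})$ be an isomorphism over $\id_P$. Then $r_\oplus\phi$ is a retraction of $(W,d_\nabla)$ with potential $\nabla'$, so $\nabla'\in\nabla+\at_k$. By \eqref{nf} once more, every admissible calculus is isomorphic to some $(W,d_\nabla)$. Thus $\nabla+\at_k\mapsto[(W,d_\nabla)]$ is a bijection from $\At_k/\at_k$ onto the objects of $\cG_k/\ker U$.

Now let $f_1,f_2$ be arrows of $\cG_k$ with $U(f_1)=U(f_2)$, and let $b\in\ker U$ join the source of $f_2$ to that of $f_1$. Then $a\coloneqq f_2b^{-1}f_1^{-1}$ lies in $\ker U$, and $f_2=af_1b$. So an arrow of $\cG_k/\ker U$ is determined by its source and its underlying element of $\fG_k$. Every such pair is realised by $\Sigma$. Hence the homomorphism induced by $\Sigma$ is bijective on arrows, which proves part (3).

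Finally, the gauge potentials form an affine space, if there are any, and this space is $\At_1$ when $k=1$. When $k=2$, the subset $\At_2$ is the preimage of a real linear subspace under the affine-quadratic map $\nabla\mapsto\nabla^2|_P$. It is stable under $\at_2$, so its image modulo $\at_2$ is again a quadric subset.
\end{proof}

\begin{remark}\label{sharp}
If $k=2$ and an admissible calculus exists, then \eqref{hyp} holds. Indeed, Proposition~\ref{normal} does not use \eqref{hyp}, so let $\theta\coloneqq\psi^{-1}|_{\Lambda^1}$. For $t=\sum_i\mu_i\otimes\nu_i\in R$, we have $\sum_i\theta(\mu_i)\theta(\nu_i)=0$. Applying $\ver^{2,1}$ gives $(\id\otimes\theta)(\id-\sigma)t=0$, and $\theta$ is injective.

This affects two points in~\cite[\S3.3]{Ca}. First, the second-order equivalence is stated there for an arbitrary bicovariant prolongation; when $\At_2\neq\emptyset$, it holds precisely for those that satisfy \eqref{hyp}. Second, the canonical prolongation is displayed there with $R$ equal to the range of $\id+\sigma$. If $\sigma^2=\id$, this is Woronowicz's $\ker(\id-\sigma)$. Otherwise it violates \eqref{hyp} and no admissible calculus exists, so \cite[Thm.~1.2]{Ca} must be read with Woronowicz's own definition, as we have done.
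\end{remark}

\end{document}
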